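\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\K}{{\bf K}}
\newcommand{\Y}{Y_{2d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\negl}{O(t^{-\infty})}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}
\begin{center}
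\textbf{CENTRAL AND LOCAL LIMIT THEOREMS WITH SHARP RATES\\ FOR SYMPLECTIC LATTICES OF EVERY DIMENSION}\\ \vspace{0.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract.} Holm proved a central limit theorem for the number of points of a random symplectic lattice in $\R^{2d}$, $d\ge4$, in a growing family of domains $\Omega_T$. We show that there is a non-degenerate Gaussian limit for every $d\ge1$, with a non-standard normalization when $d=1$, and we find the exact order of the rate of convergence. In terms of $V=\vol(\Omega_T)$, it is $V^{-1/2}$ for $d\ge3$, $V^{-1/2}\log V$ for $d=2$, and $1/\log V$ for $d=1$. We also prove a local limit theorem. For $d\ge2$ we refine it to an expansion with $d-2$ Edgeworth terms, followed by a logarithmic term that comes from Lagrangian sublattices.
\end{quote}

\section{Introduction}
How many points of a random lattice lie in a given large set? For unimodular lattices, Siegel \cite{siegel} showed that the expected number is the volume of the set, Rogers \cite{rogers} computed the higher moments, and Schmidt \cite{schmidt} deduced that along an increasing family of sets the error is almost surely not much larger than the square root of the volume. For sets tiled by a diagonal flow, the fluctuations were shown to be Gaussian in several settings by Dolgopyat, Fayad and Vinogradov \cite{DFV} and by Bj\"orklund and Gorodnik \cite{BG2,BG3}. In the related problem of counting rational approximations to a single real number, Fuchs \cite{fuchs} had obtained a central limit theorem whose normalization contains an extra logarithm.

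The space $\Y$ of symplectic lattices in $\R^{2d}$, with its invariant probability measure $\mu$, is a null set among unimodular lattices when $d\ge2$, so it has to be studied separately. Siegel's formula holds there \cite{mosko}, and second moments were investigated by Athreya and Konstantoulas \cite{athreya} and by Kelmer and Yu \cite{kelmer}. Holm \cite{holm} considered
\[
\Omega_T=\{(x,y)\in\R^d\times\R^d:\ 1\le\|x\|\,\|y\|\le2,\ \ 1\le\|y\|<T\}.
\]
Write $N_T(\Lambda)=\#(\Lambda\cap\Omega_T)$ and $V=\vol(\Omega_T)$, a constant multiple of $\log T$. By \cite[Theorem 1.1]{holm}, for $d\ge4$ the variable $(N_T-V)/\sqrt V$ converges in distribution to $N(0,\sigma^2)$ for some $\sigma\ge0$. Holm expected the same for $d=2,3$, expected $\sigma$ to be positive, and noted that $N_T$ has infinite variance for $d=1$. More recently, Holm and Kim \cite{HK} obtained explicit second moment formulas and used them to show that $\sigma^2=2+o(1)$ as $d\to\infty$.

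We treat all dimensions and determine how fast the convergence is. Let $\Phi$ be the standard normal distribution function. Note that $N_T$ is always even.

\begin{theorem}\label{main}
For every $d\ge1$ there is $\sigma_d>0$ such that, with
\[
B^2=\begin{cases}\sigma_1^2\,V\log(V\log V),&d=1,\\ \sigma_d^2\,V,&d\ge2,\end{cases}
\qquad
\delta_T=\begin{cases}1/\log V,&d=1,\\ V^{-1/2}\log V,&d=2,\\ V^{-1/2},&d\ge3,\end{cases}
\]
the following hold for all large $T$.
\begin{itemize}
\item[i)] We have
\[
\sup_{x\in\R}\Big|\mu\Big(\frac{N_T-V}{B}\le x\Big)-\Phi(x)\Big|\asymp\delta_T .
\]
The lower bound holds for every other centring and scaling of $N_T$ as well.
\item[ii)] Uniformly over even integers $k$,
\[
\frac B2\,\mu(N_T=k)=\Phi'\Big(\frac{k-V}{B}\Big)+O(\delta_T).
\]
\end{itemize}
Here $\sigma_1^2=12(\sqrt2-1)^2/\pi^2$, and $\sigma_d^2=\lim_{T\to\infty}\operatorname{Var}(N_T)/V$ for $d\ge2$.
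\end{theorem}

The three rates reflect the tail of $N_T$, which we determine asymptotically. The constant below is given in \eqref{kappa} in terms of the sections of $\Omega_T$ by Lagrangian subspaces.

\begin{theorem}\label{tail}
For every $d\ge1$ there is $\varkappa_d>0$ such that, as $T\to\infty$,
\[
\mu(N_T>u)=(\varkappa_d+o(1))\,V\,u^{-(d+1)}\qquad\text{uniformly for }u\ge(\log T)^{(d+2)^2}.
\]
\end{theorem}

For $d\ge2$ we can follow the local expansion down to the order at which this tail becomes visible. Let $H_n$ be the Hermite polynomial defined by $H_n\Phi'=(-1)^n\Phi^{(n+1)}$.

\begin{theorem}\label{edge}
Let $d\ge2$ and $\lambda_d=\varkappa_d/(2\,d!\,\sigma_d^{d+1})$. There are polynomials $P_1,\dots,P_{d-2}$, depending only on $d$, such that, uniformly over even $k$ and with $x=(k-V)/B$,
\[
\frac B2\,\mu(N_T=k)=\Phi'(x)\Bigg(1+\sum_{j=1}^{d-2}\frac{P_j(x)}{V^{j/2}}+\lambda_dH_{d+1}(x)\frac{\log V}{V^{(d-1)/2}}\Bigg)+o\Big(\frac{\log V}{V^{(d-1)/2}}\Big).
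\]
\end{theorem}

\noindent\textsc{Remarks.}

1) Theorem \ref{main} confirms both of Holm's expectations. Our proof that $\sigma_d>0$ for $d\ge2$ does not evaluate the variance. We know of no earlier rate of convergence or local limit theorem for $N_T$. For $d=1$, convergence without a rate is a lattice counterpart of the theorem of Fuchs.

2) Since $\lambda_d>0$, no expansion in pure powers of $V^{-1/2}$ can be continued beyond the term $P_{d-2}$.

3) Dong and Qiao \cite{DQ} recently proved local limit theorems and Edgeworth expansions for homogeneous flows, by means of cumulants and twisted holonomy operators. They consider smooth observables of positive asymptotic variance on compact quotients. Here the space is non-compact, and the observable is unbounded, discontinuous and integer-valued.
\medskip

The proof in \cite{holm} rests on mixing of all orders and the method of cumulants. We estimate the characteristic function instead. We cut an orbit of the diagonal flow into blocks and insert a very small random element of the group between consecutive blocks. A shadowing argument shows that this hardly changes the law of the count. After the perturbation, the spectral method of Nagaev and Guivarc'h \cite{nagaev,GH} applies on $L^2(\Y)$ itself. To get a spectral gap at non-zero frequencies, we follow a closed path of six stable and unstable legs along which the count changes by exactly $2$ with positive probability. The use of shadowing for random perturbations is classical, see \cite{kifer}. The quantity attached to the closed path is a truncated periodic cycle functional in the sense of Katok and Kononenko \cite{KK}; see also Shi \cite{shi} on the cohomological equation and the variance on homogeneous spaces.

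\textsc{Section 2} collects the results we quote. Theorem \ref{tail} is proved in \textsc{Section 3}, and the perturbed flow is studied in \textsc{Section 4}. In \textsc{Section 5} we expand the characteristic function, and in \textsc{Section 6} we deduce Theorems \ref{main} and \ref{edge}.

\section{Preliminaries}
Let $\omega((x,y),(x',y'))=x\cdot y'-y\cdot x'$, $G=\mathrm{Sp}(2d,\R)$, $\Gamma=\mathrm{Sp}(2d,\Z)$ and $\K=G\cap\mathrm{SO}(2d)$. We identify $\Y$ with $G/\Gamma$ through $g\Gamma\mapsto g\Z^{2d}$, and write $\mu(f)=\int f\dd\mu$. Matrices carry the operator norm. Implied constants depend only on $d$ unless we indicate otherwise.

\subsection{Reformulation in Terms of a Cocycle}
For $t\in\R$ and symmetric $d\times d$ matrices $X$, put
\[
a_t=\begin{pmatrix}e^tI&0\\0&e^{-t}I\end{pmatrix},\qquad
u^+(X)=\begin{pmatrix}I&X\\0&I\end{pmatrix},\qquad
u^-(X)=\begin{pmatrix}I&0\\X&I\end{pmatrix},
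\]
so that $a_tu^\pm(X)a_{-t}=u^\pm(e^{\pm2t}X)$. We write $t=\log T$ and $Z_t=N_T$. Then
\begin{equation}\label{cocycle}
Z_{s+t}=Z_s+Z_t\circ a_s .
\end{equation}
By Siegel's formula \cite{siegel,mosko}, a Borel set $E\subset\R^{2d}\setminus\{0\}$ contains on average $\vol(E)$ lattice vectors and $\vol(E)/\zeta(2d)$ primitive ones. In particular $\mu(\Lambda\cap E\ne\varnothing)\le\vol(E)$. We have $\mu(Z_t)=V=\nu t$ for a constant $\nu>0$, which equals $4$ when $d=1$. Put
\[
S_t=Z_t-\nu t,\qquad \varphi_t(\theta)=\mu(e^{i\theta S_t}).
\]

The boundary of $\Omega_{e^\kappa}$ lies in compact pieces of four smooth hypersurfaces. Hence
\begin{equation}\label{boundary}
\vol(g^{-1}\Omega_{e^\kappa}\,\triangle\,\Omega_{e^\kappa})\ll\|g-I\|\qquad(g\in G,\ \tfrac12\le\kappa\le1).
\end{equation}

\begin{lemma}\label{stable}
Let $m\ge1$ and $h\in G$, and suppose that $\|a_sha_{-s}-I\|\le\eta$ for $0\le s\le m$. Then $\mu(Z_m\circ h\ne Z_m)\ll m\eta$.
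\end{lemma}
\begin{proof}
With $\kappa=m/\lceil m\rceil$ we have $Z_m=\sum_{0\le j<\lceil m\rceil}Z_\kappa\circ a_{j\kappa}$. Apply Siegel's formula and \eqref{boundary}, with $g=a_{j\kappa}ha_{-j\kappa}$, to each term.
\end{proof}

\subsection{Pairs of Lattice Vectors and Decay of Correlations}

\begin{theorem}\label{pairs}
Let $E,E'$ be Borel sets with compact closure in $\R^{2d}\setminus\{0\}$. The expected number of pairs $(v,w)$ with $v\in\Lambda\cap E$ primitive and $w\in(\Lambda\cap E')\setminus\R v$ is
\[
\frac1{\zeta(2d)}\int_E\ \sum_n\vol_{2d-1}\{w\in E':\omega(v,w)=n\}\,\frac{\mathrm{d}v}{\|v\|},
\]
where $n$ runs over $\Z$ if $d\ge2$, and over $\Z\setminus\{0\}$ if $d=1$.
\end{theorem}
For $d\ge2$ this is \cite[Theorem 1.4]{HK} after M\"obius inversion in $v$; see also \cite[Theorem 5.3 and Proposition 5.5]{holm}, which build on \cite{kelmer}. For $d=1$ it is the classical unfolding, cf.\ \cite{schmidt}: the lattices containing $v$ as a primitive vector are $\Z v+\Z(w_0+sv)$, where $\omega(v,w_0)=1$ and $s$ is uniform in $[0,1)$.

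The representation of $G$ on the mean-zero functions in $L^2(\Y)$ has a spectral gap. This is classical for $d=1$ and follows from property (T) for $d\ge2$. Let $\Upsilon=1-\sum X_j^2$, where $(X_j)$ is an orthonormal basis of the Lie algebra of $\K$.

\begin{theorem}[{\cite[Section 3]{KS}, \cite[Section 2.4]{KM}}]\label{mixing}
There are $\gamma\in(0,1]$ and $l\ge1$ such that all smooth vectors $f,g\in L^2(\Y)$ satisfy
\[
\big|\langle f\circ a_t,g\rangle-\mu(f)\overline{\mu(g)}\big|\ll e^{-\gamma|t|}\,\|\Upsilon^lf\|_2\,\|\Upsilon^lg\|_2 .
\]
\end{theorem}
By density, the left-hand side is $O(e^{-\gamma|t|}\|f\|_2\|g\|_2)$ for all $\K$-invariant $f,g\in L^2(\Y)$.

\section{The Tail of the Counting Function}
Throughout the paper, $p=d+2$. As a height function we use the number $\alpha(\Lambda)$ of points of $\Lambda$ in the closed unit ball. It is $\K$-invariant. Any ball of radius $1/2$ contains at most $\alpha(\Lambda)$ lattice points, so $\#(\Lambda\cap E)\ll_E\alpha(\Lambda)$ for bounded $E$.

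\subsection{The Tail for a Fixed Set}
Let $0<\eta<1$. Since $\omega$ is integral on $\Lambda$, the lattice vectors of length at most $\eta$ span an isotropic subspace. Let $Y(\eta)$ be the set of $\Lambda$ for which this subspace has dimension $d$, that is, is Lagrangian.

\begin{lemma}\label{height}
For $u\ge1$ we have $\mu(\alpha>u)\ll u^{-d-1}$ and $\mu(\{\alpha>u\}\setminus Y(\eta))\ll_\eta u^{-d-2}$.
\end{lemma}
\begin{proof}
We use a Siegel set, see \cite[Section 3]{holm}. Every lattice has the form $kbn\Z^{2d}$, where $k\in\K$, $n$ lies in a fixed compact subset of the maximal unipotent subgroup, and $b=\diag(b_1,\dots,b_d,b_1^{-1},\dots,b_d^{-1})$ with $0<b_i\ll b_{i+1}$, $b_{d+1}:=1$. Haar measure is $\mathrm{d}k\dd n\prod_ib_i^{2(d-i)+1}\mathrm{d}b_i$. The elements $bnb^{-1}$ stay in a compact set, so $\alpha\ll(b_1\cdots b_d)^{-1}$.

The coordinates $z_j=j\log(b_{j+1}/b_j)$, $1\le j\le d$, are bounded below. In these coordinates $\alpha\ll e^{z_1+\dots+z_d}$, and the density of Haar measure is proportional to
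\[
\exp\Big(-\sum_{j=1}^d(2d+1-j)z_j\Big).
\]
Integrating first over $z_d>\log u-\sum_{j<d}z_j-O(1)$ leaves $O(u^{-d-1})$ times the integrable function $\exp(-\sum_{j<d}(d-j)z_j)$. This is the first bound.

The first $d$ columns of $kbn$ have length $O(b_d)$, so $z_d=O_\eta(1)$ outside $Y(\eta)$. For $d=1$ this bounds $\alpha$. For $d\ge2$ we integrate first over $z_{d-1}$ and obtain the second bound.
\end{proof}

Together with \eqref{cocycle} and Minkowski's inequality, the lemma gives
\begin{equation}\label{crude}
\|S_s\|_{d+1/2}\ll s\qquad(s\ge1).
\end{equation}

Let $\mathrm{d}W$ be the $\K$-invariant probability measure on the set of Lagrangian subspaces. By a \emph{Lagrangian sublattice} of $\Lambda$ we mean a subgroup $\Lambda\cap W$ of rank $d$, with $W$ Lagrangian.

\begin{lemma}\label{fixed}
There is $C_d\in(0,\infty)$ such that for every bounded semialgebraic $E\subset\R^{2d}$,
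\[
\lim_{u\to\infty}u^{d+1}\mu\big(\#(\Lambda\cap E)>u\big)=c(E):=C_d\int\vol_d(W\cap E)^{d+1}\dd W .
\]
\end{lemma}
\begin{proof}
The group $\Gamma$ acts transitively on the Lagrangian sublattices of $\Z^{2d}$. The stabilizer of $\Z^d\times\{0\}$ consists of the $\diag(M,M^{-\intercal})u^+(X)$ with $M\in\mathrm{GL}(d,\Z)$ and $X$ integral. In the decomposition $g=k\diag(M,M^{-\intercal})u^+(X)$, Haar measure is $|\det M|^{d+1}\mathrm{d}k\dd M\dd X$, where $\mathrm{d}M$ is Haar measure on $\mathrm{GL}(d,\R)$. Unfolding therefore gives a constant $C_d\in(0,\infty)$ such that, for $F\ge0$,
\begin{equation}\label{unfold}
\int_{\Y}\sum_{\Delta}F(\Delta)\dd\mu=C_d\iint\!\!\int_0^\infty F(\rho^{1/d}\Delta_0)\dd(\rho^{d+1})\dd\Delta_0\dd W .
\end{equation}
Here $\Delta$ runs over the Lagrangian sublattices of $\Lambda$, and $\mathrm{d}\Delta_0$ is the invariant probability measure on unimodular lattices in $W$.

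Choose $\eta<1$ such that $E$ lies in the open ball of radius $1/\eta$. By Lemma \ref{height} we may restrict to $Y(\eta)$. Call $\Delta$ \emph{fine} if it contains $d$ independent vectors of length at most $\eta$. A lattice in $Y(\eta)$ has exactly one fine Lagrangian sublattice $\Delta$, and other lattices have none. A vector of $\Lambda\cap E$ is $\omega$-orthogonal to those $d$ short vectors, by integrality, so $\Lambda\cap E=\Delta\cap E$.

Apply \eqref{unfold} to the indicator function of the fine $\Delta$ with $\#(\Delta\cap E)>u$, and substitute $\rho=z/u$. A fine $\Delta$ of covolume $\rho$ has $O_E(1/\rho)$ points in $E$, so only $z\ll_E1$ contribute. For fixed $W,\Delta_0,z$ and $u\to\infty$, the lattice $\Delta=(z/u)^{1/d}\Delta_0$ is eventually fine, and $\#(\Delta\cap E)/u\to\vol_d(W\cap E)/z$ because $W\cap E$ is Jordan measurable. The lemma follows by dominated convergence.
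\end{proof}

\subsection{Proof of Theorem \ref{tail}}
For $u\ge1$ and $j\in\Z$ put $\beta_j=\min(\alpha\circ a_j,u)$. Then $\min(Z_s,u)\ll\sum_{0\le j<s}\beta_j$.

\begin{lemma}\label{products}
If $j_1,\dots,j_p\in\Z$ and $j=\max j_i-\min j_i$, then
\begin{equation}\label{prod}
\mu(\beta_{j_1}\cdots\beta_{j_p})\ll u\,\big(u^{-2/p}+e^{-2\gamma j/p}\big).
\end{equation}
Consequently, for $s\ge1$ and $u\ge s^{p^2}$,
\begin{equation}\label{pmoment}
\Big\|\sum_{0\le j<s}\beta_j\Big\|_p^p\ll su,\qquad \mu(Z_s>u)\ll su^{-d-1}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{height}, $\mu(\beta_0^p)\ll u$, and $\mu(\beta_0^{p/2})\ll1$ because $p/2<d+1$. Theorem \ref{mixing} for the $\K$-invariant function $\beta_0^{p/2}$ gives $\mu((\beta_0\beta_j)^{p/2})\ll1+e^{-\gamma j}u$. By H\"older's inequality the left-hand side of \eqref{prod} is at most $\|\beta_0\|_p^{p-2}\|\beta_0\beta_j\|_{p/2}$, which proves \eqref{prod}. There are $O(s(j+1)^{p})$ tuples in $[0,s)$ with a given $j$, so the moment in \eqref{pmoment} is $O(s^pu^{1-2/p}+su)=O(su)$. The last bound is Markov's inequality.
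\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
For integers $\ell\ge1$ put $c_\ell=c(\Omega_{e^\ell})$. The limit in Lemma \ref{fixed} shows that $c(E)$ is $G$-invariant, and the integral shows that it is superadditive on disjoint sets. So $(c_\ell)$ is superadditive. We have $c_1>0$ because $\Omega_e$ has interior points, and $c_\ell\ll\ell$ by \eqref{pmoment}. Hence the limit
\begin{equation}\label{kappa}
\varkappa_d:=\lim_{\ell\to\infty}\frac{c_\ell}{\nu\ell}=\lim_{\ell\to\infty}\frac{C_d}{\vol(\Omega_{e^\ell})}\int\vol_d(W\cap\Omega_{e^\ell})^{d+1}\dd W
\end{equation}
exists and lies in $(0,\infty)$.

Let $\psi:[0,\infty)\to[0,1]$ be Lipschitz, non-decreasing and zero on $[0,1/2]$, and put $I_s=u^{d+1}\mu(\psi(Z_s/u))$. Write $\bar x=\min(x,1)$. For $x\ge y\ge0$, the difference $\psi(x+y)-\psi(x)-\psi(y)$ is $O_\psi(\bar y)$, and it vanishes unless $x\ge1/4$. Thus for all $x,y\ge0$,
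\[
|\psi(x+y)-\psi(x)-\psi(y)|\ll_\psi\bar x\,\bar y^{\,p-1}+\bar x^{\,p-1}\bar y .
\]
Take $x=Z_{k\ell}/u$ and $y=Z_\ell\circ a_{k\ell}/u$, where $(k+1)\ell\le2s$ and $u\ge s^{p^2}$. We bound $\bar x$ and $\bar y$ by sums of the $\beta_j/u$ and expand. Every resulting tuple has $\min j_i<k\ell\le\max j_i$, so there are only $O((j+1)^p)$ tuples with a given $j$. By \eqref{prod},
\[
|I_{(k+1)\ell}-I_{k\ell}-I_\ell|\ll_\psi\sum_{0\le j\le2s}(j+1)^p\big(u^{-2/p}+e^{-2\gamma j/p}\big)\ll1 .
\]
As $I_s$ is monotone in $s$ and $I_\ell\ll\ell$, we get
\[
I_s/s=I_\ell/\ell+O_\psi(1/\ell+\ell/s)\qquad(\ell\le s,\ u\ge s^{p^2}).
\]
Choose $\psi$ between the indicator functions of $(1,\infty)$ and $(1-\eta,\infty)$. For fixed $\ell$, Lemma \ref{fixed} gives $I_\ell\le(1-\eta)^{-d-1}c_\ell+o(1)$ as $u\to\infty$. Let $s\to\infty$, then $\ell\to\infty$, and then $\eta\to0$. This shows that $u^{d+1}\mu(Z_s>u)\le(\varkappa_d+o(1))\nu s$ uniformly for $u\ge s^{p^2}$. The opposite inequality follows in the same way, with $\psi$ between the indicator functions of $(1+\eta,\infty)$ and $(1,\infty)$.
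\end{proof}

For large $s$ and $u\ge s^{p^2}$ we have $\nu s=o(u)$, and hence
\begin{equation}\label{Stail}
S_s>-u,\qquad\mu\big(\min(|S_s|,u)^p\big)\ll su,\qquad\mu(S_s>u)=(\varkappa_d+o(1))\,\nu s\,u^{-d-1}.
\end{equation}

\section{A Spectral Gap for the Randomly Perturbed Flow}
For small $\eps>0$, let $\vartheta_\eps$ be a smooth probability density on $G$ which is invariant under inversion, is supported in $\{\|g-I\|\le\eps\}$, and has derivatives of order $j$ of size $O_j(\eps^{-j-\dim G})$. The operator
\[
\cA f(\Lambda)=\int_Gf(g\Lambda)\vartheta_\eps(g)\dd g
\]
is a self-adjoint contraction of $L^2(\Y)$ that preserves positivity and fixes the constants. Derivatives of $\cA f$ fall on $\vartheta_\eps$, so there is $q=q(d)$ with
\begin{equation}\label{smooth}
\|\Upsilon^l\cA f\|_2\ll\eps^{-q}\|f\|_2,\qquad\|(\cA f)\circ g-\cA f\|_2\ll\eps^{-q}\|g-I\|\,\|f\|_2 .
\end{equation}
Given a large block length $m$, we set $\eps=e^{-\gamma m/(2q+1)}$ and define
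\[
\cT_\theta f=e^{i\theta S_m}\,(f\circ a_m),\qquad\cQ_\theta=\cA\,\cT_\theta\,\cA,\qquad\Pi f=\mu(f).
\]
The operator $\cT_\theta$ is unitary, and $|\cQ_\theta f|\le\cQ_0|f|$. By Theorem \ref{mixing} and \eqref{smooth},
\begin{equation}\label{Q0}
\|\cQ_0-\Pi\|\ll\eps^{-2q}e^{-\gamma m}=\eps .
\end{equation}

\subsection{Shadowing}

\begin{prop}\label{shadow}
For all integers $n\ge1$ and all real $\theta$,
\[
\varphi_{nm}(\theta)=\langle\cQ_\theta^n1,1\rangle+O(n^2m\eps).
\]
\end{prop}
\begin{proof}
We may assume that $n\eps$ is small. Let $g_1,\dots,g_{n-1}$ be independent with density $\vartheta_\eps*\vartheta_\eps$, let $\Lambda_0$ be independent of them with law $\mu$, and put $\Lambda_j=g_ja_m\Lambda_{j-1}$. Then $\langle\cQ_\theta^n1,1\rangle$ is the expectation of $\exp(i\theta\sum_{j<n}S_m(\Lambda_j))$. We condition on the $g_j$, which satisfy $\|g_j-I\|\le3\eps$.

A symplectic matrix close to $I$ factors uniquely as $b\,u^+(X)$, where $b\in G$ is block lower triangular. The factor $b$ has the same first block column as the matrix, and is determined by that column. Put $b_0=I$ and define recursively
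\[
g_ja_mb_{j-1}a_{-m}=b_ju^+(X_j).
\]
The first block column of $b_j$ is $g_j\diag(I,e^{-2m}I)$ times that of $b_{j-1}$. Its distance $\eta_j$ from the first block column of $I$ therefore satisfies $\eta_j\le(1+3\eps)\eta_{j-1}+3\eps$. So the recursion is well defined, and $\|b_j-I\|,\|X_j\|\ll n\eps$. Now put
\[
X_j'=\sum_{j<i<n}e^{-2m(i-j)}X_i,\qquad h_j=u^+(X_j')\,b_j^{-1}\qquad(0\le j<n).
\]
Since $X_j'+X_j=e^{2m}X_{j-1}'$, we have
\[
h_jg_ja_m=u^+(X_j'+X_j)\,a_mb_{j-1}^{-1}=a_mh_{j-1},
\]
and hence $h_j\Lambda_j=a_{jm}h_0\Lambda_0$.

As $\|X_j'\|\ll e^{-2m}n\eps$ and $b_j$ is block lower triangular, $\|a_sh_ja_{-s}-I\|\ll n\eps$ for $0\le s\le m$. The $h_j$ do not depend on $\Lambda_0$, and each $\Lambda_j$ has law $\mu$. By Lemma \ref{stable}, outside a set of $\Lambda_0$ of measure $O(n^2m\eps)$,
\[
\sum_{j<n}S_m(\Lambda_j)=\sum_{j<n}S_m(h_j\Lambda_j)=S_{nm}(h_0\Lambda_0).
\]
Finally, $h_0\Lambda_0$ also has law $\mu$.
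\end{proof}

\subsection{Small Frequencies}

\begin{lemma}\label{small}
We have $\|\cQ_\theta-\Pi\|\ll(m|\theta|)^{1/4}+\eps$.
\end{lemma}
\begin{proof}
Let $\theta\ne0$ and $F=e^{i\theta S_m}-1$, so that $\|F\|_2^2\le2\|F\|_1\ll m|\theta|$. Let $f,g$ be unit vectors. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to $\{|f|\le M\}$. Then $\|f_2\|_1\le1/M$, and by \eqref{Q0},
\[
|\langle(\cQ_\theta-\cQ_0)f,g\rangle|\le M\|F\|_2+2\langle\cQ_0|f_2|,|g|\rangle\ll M(m|\theta|)^{1/2}+M^{-1}+\eps .
\]
Take $M=(m|\theta|)^{-1/4}$ and use \eqref{Q0} again.
\end{proof}

\subsection{A Closed Path with Six Legs}
We embed $\mathrm{SL}(2,\R)$ in $G$ by replacing each entry with the corresponding multiple of the $d\times d$ identity matrix. For small $\tau>0$ put $\varrho=1+\tau^2$ and
\begin{gather*}
g_1=\begin{pmatrix}1&0\\\tau&1\end{pmatrix},\qquad
g_2=\begin{pmatrix}\varrho&\tau\\\tau&1\end{pmatrix},\qquad
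g_3=\begin{pmatrix}\varrho&\tau\\0&1/\varrho\end{pmatrix},\\
g_4=\begin{pmatrix}\varrho&-\tau\\0&1/\varrho\end{pmatrix},\qquad
g_5=\begin{pmatrix}\varrho&-\tau\\-\tau&1\end{pmatrix},\qquad
g_6=g_0=\begin{pmatrix}1&0\\-\tau&1\end{pmatrix}.
\end{gather*}
Then $g_j=u^-(\tau_jI)g_{j-1}$ for odd $j$ and $g_j=u^+(\tau_jI)g_{j-1}$ for even $j$, where
\[
(\tau_1,\dots,\tau_6)=(2\tau,\ \tau,\ -\tau/\varrho,\ -2\tau\varrho,\ -\tau/\varrho,\ \tau).
\]
Put $Z^*=Z_m+Z_m\circ a_{-m}$ and $H=\sum_{j=1}^6(-1)^jZ^*\circ g_j$.

\begin{lemma}\label{hexagon}
There are $\tau,c>0$, depending only on $d$, such that $\mu(H=-2)\ge c$ for all large $m$.
\end{lemma}
\begin{proof}
Let $r(x,y)=\|x\|\,\|y\|$, and let $\chi^+$ and $\chi^-$ be the indicator functions of $\Omega_{e^m}$ and $a_m\Omega_{e^m}$. Then $H(\Lambda)=\sum_{v\in\Lambda}h(v)$, where
\[
h=\sum_{j=1}^6(-1)^j(\chi^++\chi^-)\circ g_j
=\sum_{j\text{ odd}}(\chi^+\circ g_{j-1}-\chi^+\circ g_j)+\sum_{j\text{ even}}(\chi^-\circ g_j-\chi^-\circ g_{j-1}).
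\]
We shall choose a large $R$, then $\tau$ small in terms of $R$, and we assume $e^m>2R$.

\emph{Long vectors.} Cut $\Omega_{e^m}$ into the tiles $a_{-k\kappa}\Omega_{e^\kappa}$, $0\le k<\lceil m\rceil$, where $\kappa=m/\lceil m\rceil$. By \eqref{boundary}, composing the indicator function of the $k$-th tile with $u^-(\tau_jI)$ changes it on a set of volume $O(\tau e^{-2k\kappa})$. This set consists of vectors of length $O(e^{k\kappa})$. The same is true for $u^+(\tau_jI)$ and the tiles $a_{k\kappa}\Omega_{e^\kappa}$, $1\le k\le\lceil m\rceil$, of $a_m\Omega_{e^m}$. Summing over the $k$ with $e^{k\kappa}\gg R$ in the second formula for $h$, we find
\begin{equation}\label{long}
\vol\{v:\|v\|>R,\ h(v)\ne0\}\ll\tau R^{-2}.
\end{equation}

\emph{Short vectors.} If $\|v\|\le R$, then $(\chi^++\chi^-)(g_jv)=1$ exactly when $1\le r(g_jv)\le2$, because $e^m>2R$. Moreover $r(g_jv)=r(v)+O(R^2\tau)$. So, for a suitable absolute constant $C\ge4$, such a $v$ has $h(v)=0$ unless it lies in
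\[
E'=\{v:\|v\|\le R,\ \operatorname{dist}(r(v),\{1,2\})\le CR^2\tau\}.
\]

\emph{Vectors contributing $-1$.} Let $v_0=\sqrt2(e_1,e_1)$, so that $r(v_0)=2$. The derivatives of $r(g_1v_0),\dots,r(g_6v_0)$ with respect to $\tau$ at $\tau=0$ are $2,4,2,-2,-4,-2$. Fix a small closed ball $\mathcal O$ around $v_0$ on which $r\ge1$ and these derivatives change by less than $1/4$. Put
\[
E=\{v\in\mathcal O:\ 2+\tfrac52\tau\le r(v)\le2+\tfrac72\tau\}\subset E'.
\]
Then $\vol(E)\gg\tau$, with a constant independent of $R$. For small $\tau$ and $v\in E$ we have $1<r(g_5v)<2$, and $r(g_jv)>2$ for $j\ne5$. Thus $h(\pm v)=-1$, and $h(nv)=0$ for all other integers $n$.

\emph{Isolating one pair.} Let $v\in E$. For every $w$, the function $s\mapsto r(w+sv)^2$ is a quartic polynomial with leading coefficient $r(v)^2\ge1$. Hence each line parallel to $v$ meets $E'$ in a set of length $O_R(\tau^{1/4})$. The hyperplanes $\omega(v,\cdot)=n$ are unions of such lines, and $O(R)$ of them meet $E'$. So the expected number of pairs in Theorem \ref{pairs} is $O_R(\tau^{1/4}\vol(E))$.

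Call $v\in\Lambda\cap E$ isolated if it is primitive and $\Lambda\cap E'\subset\R v$. A lattice has at most one isolated vector, so the probability that it has one is at least
\[
\big(\zeta(2d)^{-1}-O_R(\tau^{1/4})\big)\vol(E).
\]
If $\Lambda$ has an isolated vector and misses the set in \eqref{long}, then $H(\Lambda)=-2$. Therefore $\mu(H=-2)\ge\tau\,(c'-O(R^{-2})-O_R(\tau^{1/4}))$ with $c'=c'(d)>0$. This is positive for our choice of $R$ and $\tau$.
\end{proof}

\begin{prop}\label{gap}
There is $c>0$ such that $\|\cQ_\theta^2\|\le1-c\sin^2\theta+O(\eps)$ for all real $\theta$ and all large $m$.
\end{prop}
\begin{proof}
Let $f,g$ be unit vectors with $\langle\cQ_\theta^2f,g\rangle=1-\eta^2$, where $0\le\eta\le1$. We must show that $\sin^2\theta\ll\eta^2+\eps$. Put $F=\cT_\theta\cA f$ and $F'=\cT_\theta^{-1}\cA g$. Both have norm at most $1$, and
\[
1-\eta^2=\langle\cA F,\cA F'\rangle\le\tfrac14\|\cA(F+F')\|_2^2\le\tfrac14\|F+F'\|_2^2\le1-\tfrac14\|F-F'\|_2^2 .
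\]
So $\|F-F'\|_2\le2\eta$. By \eqref{Q0} we also have $1-\eta^2\le\langle\cQ_0\cA|F|,|g|\rangle\le\mu(|F|)+O(\eps)$, whence
\begin{equation}\label{modulus}
\big\||F|-1\big\|_2^2\le2-2\mu(|F|)\ll\eta^2+\eps .
\end{equation}

The functions $\Psi=e^{-i\theta Z_m}F$ and $\Psi'=e^{i\theta Z_m\circ a_{-m}}F'$ are constant multiples, of modulus one, of $(\cA f)\circ a_m$ and $(\cA g)\circ a_{-m}$. Since $\eps^{-q}e^{-2m}\le\eps$, it follows from \eqref{smooth} that
\[
\|\Psi\circ g_j-\Psi\circ g_{j-1}\|_2\ll\eps\quad(j\text{ odd}),\qquad
\|\Psi'\circ g_j-\Psi'\circ g_{j-1}\|_2\ll\eps\quad(j\text{ even}).
\]
Moreover $\|\Psi'-e^{i\theta Z^*}\Psi\|_2\le2\eta$. Write $\approx$ for equality up to $O(\eta+\eps)$ in $L^2$. For $j=0,2,4$ we obtain
\[
\Psi\circ g_j\approx\Psi\circ g_{j+1}\approx e^{-i\theta Z^*\circ g_{j+1}}\,\Psi'\circ g_{j+2}\approx e^{i\theta(Z^*\circ g_{j+2}-Z^*\circ g_{j+1})}\,\Psi\circ g_{j+2}.
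\]
As $g_6=g_0$, the three relations combine to $\Psi\circ g_0\approx e^{i\theta H}\,\Psi\circ g_0$. Now $|\Psi|=|F|$, so \eqref{modulus} gives $\|e^{i\theta H}-1\|_2^2\ll\eta^2+\eps$. The left-hand side is at least $4\mu(H=-2)\sin^2\theta$, and Lemma \ref{hexagon} completes the proof.
\end{proof}

\section{The Characteristic Function}
From now on $t$ is large. We write $\negl$ for a quantity which is $O_A(t^{-A})$ for every $A$. Choose $m\in[\log^2t,2\log^2t]$ such that $t/m$ is an integer. Then $\eps=\negl$, and Propositions \ref{shadow} and \ref{gap} give
\begin{equation}\label{large}
\varphi_t(\theta)=\negl\qquad\text{for }t^{-1/2}\log^2t\le|\theta|\le\pi/2 .
\end{equation}
It remains to understand small $\theta$.

\subsection{Reduction to Logarithmic Times}
For $s\ge1$ and $s|\theta|$ small, let $L_s(\theta)$ be the principal logarithm of $\varphi_s(\theta)$. Let $\cS$ be the set of multiples of $m$ in $[\log^3t,6t]$, and put $s_1=\min\cS\asymp\log^3t$. For a quantity $f_s$ depending on $s$, we denote its affine extrapolation from $s_1$ and $2s_1$ by
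\[
f_s^\sharp=f_{s_1}+(s/s_1-1)(f_{2s_1}-f_{s_1}).
\]
If $f_s=s(a+O(b))$ for $s=s_1$ and $s=2s_1$, then $f_t^\sharp=t(a+O(b))$.

\begin{prop}\label{affine}
Let $s\in\cS$. If $|\theta|\le t^{-1/4}$, then $\varphi_s(\theta)=\exp L_s^\sharp(\theta)+\negl$. If $|\theta|\le t^{-6}$, then $L_s(\theta)=L_s^\sharp(\theta)+\negl$.
\end{prop}
\begin{proof}
By Lemma \ref{small}, $\|\cQ_\theta-\Pi\|\le\eta$, where $\eta\asymp(m|\theta|)^{1/4}+\eps$. In particular $\eta\le t^{-1/20}$. Since $\Pi$ is an orthogonal projection, $\|(z-\cQ_\theta)^{-1}\|\le2/\operatorname{dist}(z,\{0,1\})$ whenever this distance is at least $2\eta$. The Riesz projection of $\cQ_\theta$ for the circle $|z-1|=1/2$ is within $O(\eta)$ of $\Pi$, so it has rank one. The rest of the spectrum lies inside $|z|=2\eta$. Integrating the resolvent over these two circles, we get
\[
\langle\cQ_\theta^n1,1\rangle=e^{b+nb'}+O((2\eta)^n),
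\]
with $b,b'=O(\eta)$ independent of $n$. For $s\in\cS$ we have $n=s/m\ge\frac12\log t$. So Proposition \ref{shadow} yields $\varphi_s(\theta)=e^{b+b's/m}+\negl$.

The exponent is $O(s\eta/m)$. This is $o(1)$ for $s=s_1,2s_1$, and for all $s\in\cS$ if $|\theta|\le t^{-6}$. In these cases $L_s(\theta)=b+b's/m+\negl$. It follows that $L_s^\sharp(\theta)=b+b's/m+\negl$ on all of $\cS$, and both claims follow.
\end{proof}

\subsection{The Cumulants and the Limiting Variance}
Define $K_s$ and, for $\theta\ne0$, $D_s$ by
\[
K_s(\theta)=\sum_{k=2}^d\cum_k(S_s)\frac{(i\theta)^k}{k!},\qquad L_s(\theta)=K_s(\theta)+(i\theta)^{d+1}D_s(\theta),
\]
where $\cum_k$ is the $k$-th cumulant. Thus $K_s=0$ if $d=1$. By \eqref{crude} and Taylor's formula,
\begin{equation}\label{taylor}
L_s(\theta)=K_s(\theta)+O\big((s|\theta|)^{d+1/2}\big).
\end{equation}

\begin{lemma}\label{cumulants}
Let $d\ge2$. For $s\in\cS$, the coefficients of $K_s-K_s^\sharp$ are $\negl$. There are real constants $\kappa_k,\kappa_k'$ such that
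\[
\cum_k(S_t)=\kappa_kV+\kappa_k'+\negl\qquad(2\le k\le d),
\]
and $\sigma_d^2:=\kappa_2$ is positive.
\end{lemma}
\begin{proof}
Let $A\ge6$. By \eqref{taylor} and Proposition \ref{affine}, $K_s(\theta)-K_s^\sharp(\theta)\ll_At^{1+(1-A)(d+1/2)}$ for $|\theta|\le t^{-A}$. This is a polynomial of degree at most $d$, so its coefficients are $O_A(t^{d+3/2-A/2})$. As $A$ is arbitrary, the first claim follows.

The function $f(t)=\cum_k(S_t)$ is continuous, by dominated convergence. We have just shown that at $t,2t,3t,4t,6t$ it agrees with an affine function up to $\negl$. Let $g(t)$ be either the slope $(f(2t)-f(t))/t$ or the intercept $2f(t)-f(2t)$. Then $g(2t)-g(t)$ and $g(3t)-g(t)$ are $\negl$. So $g(2^nt)$ converges locally uniformly on $(0,\infty)$ to a continuous function $g^*(t)=g(t)+\negl$, and $g^*(2t)=g^*(3t)=g^*(t)$. Since $\log2/\log3$ is irrational, $g^*$ is constant. This gives the formula for $\cum_k(S_t)$.

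Clearly $\kappa_2\ge0$. If $\kappa_2=0$, then $S_t$ has bounded variance. Hence $|\varphi_t(\theta)|\ge1/2$ for some fixed small $\theta>0$ and all large $t$, which contradicts \eqref{large}.
\end{proof}

\subsection{The Term of Order $d+1$}
Put $\theta_s=s^{-p^2}$ and $M_s(u)=\int_{\{S_s\le u\}}S_s^{d+1}\dd\mu$.

\begin{lemma}\label{Dlemma}
For large $s$ there is a number $b_s$, equal to $0$ if $d=1$, such that
\[
D_s(\theta)=b_s+\frac{M_s(1/|\theta|)}{(d+1)!}+O(s)\qquad(0<|\theta|\le\theta_s).
\]
\end{lemma}
\begin{proof}
Let $u=1/|\theta|$ and $R(x)=e^{ix}-\sum_{k\le d}(ix)^k/k!$. Write $\varphi_s(\theta)=1+P(\theta)+\rho$, where $P(\theta)=\sum_{k=2}^d\mu(S_s^k)(i\theta)^k/k!$ and $\rho=\mu(R(\theta S_s))$. By \eqref{crude}, $\mu(S_s^k)\ll s^k$ and $\rho\ll(s|\theta|)^{d+1/2}$. Expanding the logarithm gives
\[
L_s(\theta)=K_s(\theta)+b_s(i\theta)^{d+1}+\rho+O\big((s|\theta|)^{d+2}\big),
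\]
where $b_s$ is the coefficient of $(i\theta)^{d+1}$ in $\log(1+P(\theta))$. The error is $O(s|\theta|^{d+1})$.

We have $R(x)=(ix)^{d+1}/(d+1)!+O(|x|^{p})$ for $|x|\le1$, and $R(x)\ll|x|^d$ otherwise. By \eqref{Stail}, the integral of $|S_s|^p$ over $\{S_s\le u\}$ is $O(su)$, and that of $S_s^d$ over $\{S_s>u\}$ is $O(s/u)$. Hence $\rho=(i\theta)^{d+1}M_s(u)/(d+1)!+O(s|\theta|^{d+1})$.
\end{proof}

\begin{prop}\label{expansion}
Let $d\ge2$. There are real polynomials $\widetilde P_1,\dots,\widetilde P_{d-2}$ without constant term, and a constant $C$, such that uniformly for $|\xi|\le\log^3t$,
\[
\varphi_t\Big(\frac\xi B\Big)=e^{-\xi^2/2}\Bigg(1+\sum_{j=1}^{d-2}\frac{\widetilde P_j(i\xi)}{V^{j/2}}+\frac{\log V}{V^{(d-1)/2}}\Big(\lambda_d(i\xi)^{d+1}+o(1)\,(|\xi|+|\xi|^C)\Big)\Bigg)+\negl .
\]
\end{prop}
\begin{proof}
By Lemma \ref{Dlemma}, integration by parts and \eqref{Stail}, as $s\to\infty$ we have
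\begin{align}
D_s(\theta)-D_s(\theta_s)&=\frac1{d!}\int_{1/\theta_s}^{1/|\theta|}x^d\mu(S_s>x)\dd x+O(s)\notag\\
&=\frac{\varkappa_d+o(1)}{d!}\,\nu s\log\frac{\theta_s}{|\theta|}+O(s),\label{Ddiff}
\end{align}
uniformly for $0<|\theta|\le\theta_s$. We use this formula twice.

First, \eqref{taylor} gives $D_s(\theta_s)\ll s^{O(1)}$. By \eqref{Ddiff}, $D_s(\theta_t)\ll(\log t)^{O(1)}$ for $s=s_1,2s_1$. Since $\theta_t\le t^{-6}$, Proposition \ref{affine} and Lemma \ref{cumulants} show that
\[
D_t(\theta_t)=D_t^\sharp(\theta_t)+\negl\ll t(\log t)^{O(1)}.
\]

This holds for every large $t$, so we may use it with $s=s_1$ or $s=2s_1$ in place of $t$. It then says that $D_s(\theta_s)\ll s(\log\log t)^{O(1)}$. We insert this in \eqref{Ddiff} with $\theta=\xi/B\ne0$, and note that $\log B\sim\frac12\log V$. This gives
\[
D_s(\xi/B)=\nu s\Big(\frac{\varkappa_d+o(1)}{2\,d!}\log V+O\big(\big|\log|\xi|\big|\big)\Big)\qquad(s=s_1,2s_1).
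\]
The same formula, with $V$ in place of $\nu s$, then holds for $D_t^\sharp(\xi/B)$. By Lemma \ref{cumulants}, $L_t^\sharp(\xi/B)=-\xi^2/2+w+\negl$, where
\[
w=\sum_{j=1}^d\frac{q_j(i\xi)}{V^{j/2}}+\frac{(i\xi)^{d+1}}{V^{(d-1)/2}}\Big((\lambda_d+o(1))\log V+O\big(\big|\log|\xi|\big|\big)\Big)
\]
and the $q_j$ are fixed real polynomials without constant term. In our range $w=o(1)$. The result follows from Proposition \ref{affine} on writing $e^w=\sum_{k<d}w^k/k!+O(|w|^d)$ and collecting powers of $V^{-1/2}$.
\end{proof}

\subsection{The Case $d=1$}
Here the logarithmic term is the main term, and we need it more precisely. Let $\sigma_1^2=12(\sqrt2-1)^2/\pi^2$.

\begin{lemma}\label{planar}
If $d=1$, $s$ is large and $u\ge s^9$, then $M_s(u)=8\sigma_1^2\,s\log u+O(s+\log u)$.
\end{lemma}
\begin{proof}
Write $\Omega=\Omega_{e^s}$, $Z=Z_s$ and $S=S_s$. Let $Z^{(k)}$ be the number of primitive $v\in\Lambda$ with $kv\in\Omega$, and put $Z'=\sum_{1\le k\le u}Z^{(k)}$. We first show that
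\begin{equation}\label{Mcov}
M_s(u)=\Cov(Z',Z)+O(s).
\end{equation}
A unimodular lattice in the plane has $O(1)$ primitive vectors in a fixed disc, since two non-parallel ones make an angle that is bounded below. Hence $Z'\ll\sum_{0\le j<s}\beta_j$, and $\|Z'-\nu s\|_3^3\ll su$ by \eqref{pmoment}. If $Z'\ne Z$, then $\Lambda$ has a non-zero point in $u^{-1}\{|xy|\le2,\ |x|\le2,\ |y|\le e^s\}$, a set of area $O(su^{-2})$. So the event $\mathcal B=\{Z'\ne Z\}\cup\{S>u\}$ has measure $O(su^{-2})$, and \eqref{Stail} gives $\int_{\mathcal B}|S|^{3/2}\dd\mu\ll su^{-1/2}$. Outside $\mathcal B$, the integrands of $M_s(u)$ and $\Cov(Z',Z)=\mu((Z'-\nu s)S)$ agree. The contribution of $\mathcal B$ is at most $u^2\mu(\mathcal B)\ll s$ to the first. By H\"older's inequality it is $O((su)^{1/3}(su^{-1/2})^{2/3})=O(s)$ to the second. This proves \eqref{Mcov}.

By Siegel's formula, and by Theorem \ref{pairs} with $E=k^{-1}\Omega$ and $E'=\Omega$,
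\begin{equation}\label{covk}
\zeta(2)k^2\Cov(Z^{(k)},Z)=\int_\Omega\#\{n\ne0:\tfrac nkv\in\Omega\}\dd v+\Big(k\sum_{n\ne0}\rho(kn)-\vol(\Omega)^2\Big),
\end{equation}
where $\rho(z)=\int_\Omega\|v\|^{-1}\vol_1\{w\in\Omega:\omega(v,w)=z\}\dd v$.

For the first term we use the coordinates $r=|xy|\in[1,2]$ and $\log|y|\in[0,s)$, in which area has density $4$. The integrand is $O(k)$, and it equals $2k(\sqrt2-1)r^{-1/2}+O(1)$ when $1\le\log|y|\le s-1$. So this term is $16(\sqrt2-1)^2ks+O(s+k)$.

For the second term write $v=(x,y)$, $w=(x',y')$ and $\lambda=y'/y$, so that $\omega(v,w)=\lambda\,xy-\lambda^{-1}x'y'$. Let $\chi$ be the indicator function of $[-2,-1]\cup[1,2]$. Parametrizing the line $\omega(v,\cdot)=z$ by $y'$, we find
\[
\rho(z)=\iint_{1\le|y|,|y'|<e^s}\rho_\lambda(z)\frac{\mathrm{d}y\dd y'}{|yy'|},\qquad\rho_\lambda=\chi(\,\cdot\,/\lambda)*\chi(\lambda\,\cdot\,).
\]
Put $J=\max(|\lambda|,1/|\lambda|)$. The function $\rho_\lambda$ has integral $4$, is supported in $[-4J,4J]$, and has supremum and total variation $O(1/J)$. Comparing a Riemann sum with the integral when $k\le4J$, and using the support otherwise, we get $k\sum_{n\ne0}\rho_\lambda(kn)-4\ll\min(1,k/J)$. The constant $4$ integrates to $16s^2=\vol(\Omega)^2$. So the second term in \eqref{covk} is
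\[
\ll s\int_0^\infty\min(1,ke^{-z})\dd z\ll s\log2k .
\]
Divide \eqref{covk} by $\zeta(2)k^2$ and sum over $k\le u$. As $16(\sqrt2-1)^2/\zeta(2)=8\sigma_1^2$, the lemma follows.
\end{proof}

\begin{prop}\label{expansion1}
Let $d=1$. Uniformly for $t^{-2}\le|\xi|\le\log^3t$,
\[
L_t^\sharp(\xi/B)=-\frac{\xi^2}2+O\Big(\frac{\xi^2(1+|\log|\xi||)}{\log V}\Big).
\]
There is $\lambda_1>0$ such that $\Im L_t^\sharp(\xi/B)=-(\lambda_1+o(1))\,\xi^2/\log V$ uniformly for $1\le\xi\le2$.
\end{prop}
\begin{proof}
Let $\theta=\xi/B$ and $s\in\{s_1,2s_1\}$, so that $\log(1/|\theta|)\ll s$. By Lemmas \ref{Dlemma} and \ref{planar}, $L_s(\theta)=-4\sigma_1^2s\theta^2(\log(1/|\theta|)+O(1))$. Since $V=4t$, we get
\[
L_t^\sharp(\theta)=-\sigma_1^2V\theta^2\big(\log B-\log|\xi|+O(1)\big).
\]
The first claim follows, because $\log B=\frac12\log(V\log V)+O(1)$.

Let $1\le\xi\le2$. By \eqref{crude}, $L_s(\theta)=\varphi_s(\theta)-1+O((s\theta)^3)$. As $\mu(S_s)=0$ and $S_s\ge-\nu s$,
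\begin{align*}
\Im L_s(\theta)&=\mu(\sin\theta S_s-\theta S_s)+O((s\theta)^3)\\
&=-\int_0^\infty\theta(1-\cos\theta x)\,\mu(S_s>x)\dd x+O((s\theta)^3).
\end{align*}
The range $x\le s^9$ contributes $O(\theta^3s^{27})=o(\theta^2)$. On the remaining range we use \eqref{Stail} and $\int_0^\infty(1-\cos x)x^{-2}\dd x=\pi/2$. This gives $\Im L_s(\theta)=-(\frac\pi2\varkappa_1+o(1))\nu s\theta^2$, and the second claim follows with $\lambda_1=\pi\varkappa_1/(2\sigma_1^2)$.
\end{proof}

\section{Proofs of the Limit Theorems}

\subsection{Proof of Theorem \ref{edge}}
Since $Z_t$ is even, for even $k$ and $x=(k-V)/B$ we have
\begin{equation}\label{inversion}
\frac B2\,\mu(Z_t=k)=\frac1{2\pi}\int_{|\xi|\le\pi B/2}\varphi_t(\xi/B)\,e^{-i\xi x}\dd\xi .
\end{equation}
By \eqref{large}, the range $|\xi|>\log^3t$ contributes $\negl$. On the remaining range we insert Proposition \ref{expansion}. Its error terms contribute $o(V^{-(d-1)/2}\log V)$. The other terms can be integrated over $\R$ at a cost of $\negl$. The inverse Fourier transform of $(i\xi)^ne^{-\xi^2/2}$ is $H_n(x)\Phi'(x)$, so we obtain the theorem, where $P_j$ is formed from $\widetilde P_j$ by replacing each $n$-th power with $H_n$. \qed

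\subsection{Proof of Theorem \ref{main}}
For $d\ge2$, the statements about $\sigma_d$ are in Lemma \ref{cumulants}. For every $d\ge1$, we get from \eqref{large} and Propositions \ref{affine}, \ref{expansion} and \ref{expansion1} that
\[
\big|\varphi_t(\xi/B)-e^{-\xi^2/2}\big|\ll\delta_T|\xi|e^{-\xi^2/8}+\negl\qquad(t^{-2}\le|\xi|\le\pi B/2).
\]
For $|\xi|\le t^{-2}$ the left-hand side is $O(t|\xi|)$, as $\|S_t\|_1\ll t$. Inserting these bounds in \eqref{inversion} proves ii).

Let $F_T$ be the distribution function of $S_t/B$. Esseen's smoothing inequality \cite[Section XVI.3]{feller} gives the upper bound in i):
\[
\|F_T-\Phi\|_\infty\ll\int_{|\xi|\le\pi B/2}\big|\varphi_t(\xi/B)-e^{-\xi^2/2}\big|\frac{\mathrm{d}\xi}{|\xi|}+\frac1B\ll\delta_T .
\]

It remains to show that $\|F_T-\Phi_{a,b}\|_\infty\gg\delta_T$ uniformly over $a\in\R$ and $b>0$, where $\Phi_{a,b}(x)=\Phi((x-a)/b)$. If $d\ge3$, then by ii) the function $F_T$ has a jump of size $\gg1/B\asymp\delta_T$, whereas $\Phi_{a,b}$ is continuous.

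Let $d\in\{1,2\}$, and suppose that $\|F_T-\Phi_{a,b}\|_\infty=o(\delta_T)$ along a sequence $T\to\infty$, with $a$ and $b$ depending on $T$. By the upper bound, $\|\Phi_{a,b}-\Phi\|_\infty\ll\delta_T$. Evaluating at $x=a$ and $x=a+b$ shows that $a$ and $b-1$ are $O(\delta_T)$. By Propositions \ref{affine}, \ref{expansion} and \ref{expansion1}, uniformly for $1\le\xi\le2$,
\[
\Im\big(\varphi_t(\xi/B)-e^{ia\xi-b^2\xi^2/2}\big)=-\big(\lambda_d\delta_T\,\xi^{d+1}+a\xi\big)e^{-\xi^2/2}+o(\delta_T).
\]
Fix a real $w\in C_c^\infty((1,2))$ with $\int w(\xi)\xi e^{-\xi^2/2}\dd\xi=0$ and $\int w(\xi)\xi^{d+1}e^{-\xi^2/2}\dd\xi=1$, and integrate this identity against $w$. The right-hand side gives $-(\lambda_d+o(1))\delta_T$. With the Schwartz function $\check w(x)=\int w(\xi)e^{i\xi x}\dd\xi$, the left-hand side gives
\[
\Im\int\check w\dd(F_T-\Phi_{a,b})=-\Im\int\check w'(x)\,(F_T-\Phi_{a,b})(x)\dd x=o(\delta_T).
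\]
This contradicts $\lambda_d>0$, and the proof is complete. \qed

\end{document}
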